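\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\comp}[1]{\overline{#1}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Principal Minor Equivalence up to Relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two matrices principal minor isomorphic if their corresponding principal minors agree after the indices of one of them are permuted. We characterize this relation for rational matrices and show that deciding it is polynomial-time equivalent to graph isomorphism. In particular, it can be decided in deterministic quasi-polynomial time.

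The result holds for all symbolic determinants over $\Q$ whose variables have rank-one coefficient matrices: testing whether two of them differ by a permutation of the variables is equivalent to graph isomorphism. As an application, one can test in quasi-polynomial time whether two determinantal point processes with rational, possibly nonsymmetric, kernels are isomorphic.
\end{abstract}

\section{Introduction}

Two square matrices are \emph{principal minor equivalent} (PME) if $\det A[S]=\det B[S]$ for every set $S$ of indices. Hartfiel and Loewy~\cite{HL84,Loe86} proved that an irreducible matrix with no cut is determined by its principal minors, up to diagonal similarity and transposition. Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR} showed that for irreducible matrices the only further ambiguity is the cut-transpose operation, and they gave a polynomial-time test for PME. The test was later placed in NC~\cite{ACGGRS}.

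All of these results assume that we know which index of $A$ corresponds to which index of $B$. Here we drop that assumption. We work with the larger class of \emph{rank-one determinants}, that is, polynomials
\[
P=\det(A_0+x_1A_1+\dots+x_mA_m),\qquad \operatorname{rank}A_i\le 1\ \text{ for } i\ge 1 .
\]
The generating polynomial $\det(A+\diag(x))$ of the principal minors is an example. Write $P^\pi$ for $P$ with each $x_i$ renamed $x_{\pi(i)}$. We call $P$ and $Q$ \emph{isomorphic} if $Q=P^\pi$ for some permutation $\pi$.

\begin{description}
\item[Question 1 (characterization).] How are the matrices of two isomorphic rank-one determinants related?
\item[Question 2 (algorithm).] How hard is it to test isomorphism?
\end{description}

Trying all permutations takes $m!$ equality tests, and we know of no earlier subexponential algorithm. There are two obstacles to treating the matrices as weighted graphs. First, a polynomial can have exponentially many inequivalent representations, and two of them need not share a single cut~\cite{CGGR}. Second, the equality tests begin by moving to a point at which the polynomial is nonzero, and such a point cannot be chosen compatibly with permutations. For instance, $(x_1-x_2)(x_3-x_4)$ vanishes at every point fixed by its symmetries.

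We answer Question 1 by attaching a tree to the polynomial itself rather than to a matrix. Every isomorphism is assembled from isomorphisms between nodes. Each node either has an essentially unique matrix or computes a product in a two-dimensional algebra. The precise statement is Theorem~\ref{thm:char}. It leads to the following answer to Question 2.

\begin{theorem}\label{thm:main}
Isomorphism of rank-one determinants over $\Q$ is equivalent to graph isomorphism under deterministic polynomial-time Turing reductions. The same holds for deciding whether two rational matrices become PME after a permutation of the indices. In both cases the reduction finds a permutation when one exists.
\end{theorem}

By Babai's theorem~\cite{Bab16}, both problems can be solved in time $\exp((\log s)^{O(1)})$ on inputs of bit length $s$.

\paragraph{Scope.}
The theorem concerns permutations of the variables over $\Q$. It does not cover general linear substitutions, and Remark~\ref{rem:binary} gives an obstacle to extending it to finite fields. It also falls short of the larger derandomization problems in this area. We make no progress on polynomial-time identity testing for sums of polynomially many rank-one determinants, or on exact matching.

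\subsection{Applications}

\paragraph{Determinantal point processes.}
The process with kernel $K$ is the random set $Y$ with $\Pr[S\subseteq Y]=\det K[S]$. Two such processes differ by a relabeling of the ground set exactly when their kernels are PME after a permutation. Theorem~\ref{thm:main} decides this for all rational kernels, with no symmetry or genericity assumption.

\paragraph{Black-box isomorphism.}
Aravind et al.~\cite{ACGGRS} reconstruct a rank-one determinant from its evaluations in randomized polynomial time. Running their algorithm first gives a randomized quasi-polynomial isomorphism test for rank-one determinants given by black boxes.

\subsection{Proof overview}

\paragraph{A canonical tree.}
We solve $P=0$ for one variable and obtain a rational function $R$ of the others. A \emph{module} is a set of variables on which $R$ depends only through a single function. Cuts are modules, but modules do not depend on the choice of a matrix. Merging the smallest modules repeatedly gives the tree. The derivative criterion for modules goes back to Leontief~\cite{Leo47}, and the behavior of overlapping modules to Gorman~\cite{Gor68}. We prove the versions that we need. Comparing decomposition trees with a graph isomorphism oracle is also how Rao and Sarma~\cite{RS11} treat graphic matroids.

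\paragraph{Comparing two nodes.}
A node with a unique matrix is a configuration of planes in a vector space, with one unknown scalar for each plane. Once the scalars are fixed, the configuration is described by a Gram matrix, which is a weighted graph. Orthogonal projections were used in this way for code equivalence by Bardet, Otmani and Saeed-Taha~\cite{BOS19}. We fix the scalars arithmetically, using the greatest common divisors of the coefficients of certain cofactors. These divisors need no base point. Each involves exponentially many numbers, but we compute it by valuated matroid intersection, without factoring integers.

\section{Notation and Preliminaries}

Matrices and polynomials are over $\Q$ unless stated otherwise. We write $X+r$ for $X\cup\{r\}$, $\partial_i$ for $\partial/\partial x_i$, and $Y$ for $\diag(y)$. A \emph{M\"obius map} is an element of $\PGL_2(\Q)$, acting on the projective line. Every finite subgroup of $\PGL_2(\Q)$ has order at most $12$ (see~\cite{Bea10}).

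\subsection{Known results}

A matrix is \emph{dense} if all its off-diagonal entries are nonzero. A \emph{cut} of an $n\times n$ matrix $M$ is a set $X$ with $2\le |X|\le n-2$ such that $M[X,\comp X]$ and $M[\comp X,X]$ have rank at most one.

\begin{lemma}[\cite{HL84,Loe86}]\label{lem:loewy}
Let $N$ be a dense matrix of order at least two with no cut. Every matrix that is PME to $N$ has the form $DND^{-1}$ or $DN^TD^{-1}$ with $D$ diagonal.
\end{lemma}

\begin{lemma}\label{lem:pit}
In deterministic polynomial time one can decide whether a rank-one determinant is zero~\cite{Lov89,IKS10}, and whether two rank-one determinants are equal~\cite[Theorem~1.3]{CGGR}.
\end{lemma}

Rank-one determinants are multiaffine, and the class is closed under substituting constants. So we can find a common nonroot of $\ell$ nonzero ones in $\{0,\dots,\ell\}^m$ by fixing one variable at a time. In particular, we can test whether two of them are proportional.

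\begin{lemma}[\cite{Mur96}]\label{lem:murota}
Given evaluation oracles for two real-valued valuated matroids and a base of each, a common base of optimal total value can be found with polynomially many oracle calls, additions and comparisons.
\end{lemma}

We use this for two valuated matroids. One is the $p$-adic valuation of the maximal minors of a rational matrix, multiplied by a positive constant~\cite{DW92}. The other is a partition matroid with a linear weight.

A \emph{colored graph} will mean a finite set with colors on its elements and on its ordered pairs. With a graph isomorphism oracle one can, in polynomial time, test colored graphs for isomorphism, find an isomorphism, and find generators of the automorphism group (see~\cite{Mat79,KST93}).

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
The irreducible factors of a nonzero rank-one determinant can be computed in polynomial time. Each factor $F$ with at least two variables is obtained in the form
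\begin{equation}\label{eq:normal}
F(a+y)=c\cdot\det(I+YM),\qquad c\neq0,\quad M\text{ dense}.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=\det A(x)$ with $A_i=u_iv_i^T$, and find $a$ with $P(a)\ne0$. Then $P(a+y)=P(a)\det(I+YM)$, where $M[i,j]=v_i^TA(a)^{-1}u_j$. This determinant factors over the strongly connected components of the graph of $M$. So assume that the graph is strongly connected and has at least two vertices.

Replacing $a$ by $a+y$ replaces $M$ by $(I+MY)^{-1}M=M-MYM+\cdots$. For $i\ne j$, the $(i,j)$ entry of this series is nonzero, because a shortest path from $i$ to $j$ contributes a monomial that no other walk contributes. Multiplied by $\det(I+YM)$, the entry becomes a bordered determinant, which is again a rank-one determinant. At a common nonroot of these determinants and of $\det(I+YM)$, the new matrix is dense.

Finally, let $M$ be dense. The restriction of $\det(I+YM)$ to any two variables $y_i,y_j$ is not a product of univariate polynomials, since $M[i,j]M[j,i]\neq0$. Factors of a multiaffine polynomial use disjoint sets of variables, so $\det(I+YM)$ is irreducible.
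\end{proof}

\section{Characterization of Isomorphism for Irreducible Determinants}
\label{sec:char}

Fix $F$ as in~\eqref{eq:normal} and a \emph{root} variable $x_r$. Let $E$ be the set of the other indices. Write $F=p+x_rq$ and put $R=-p/q$. The function $R$ determines $F$ up to a scalar.

For nonempty $X\subseteq E$, let $\rho_X$ be $R$ with $x_i=a_i$ substituted for all $i\notin X$. It arises from the dense matrix $M[X+r]$ just as $R$ arises from $M$, so everything proved for $R$ also applies to $\rho_X$. Its numerator and denominator are coprime multiaffine polynomials whose coefficients have polynomial bit length. It has degree exactly one in each of its variables.

\subsection{Modules}

\begin{definition}
A nonempty set $X\subseteq E$ is a \emph{module} of $R$ if, for all $i,j\in X$, the ratio $\partial_iR/\partial_jR$ involves only variables from $X$.
\end{definition}

Modules are unchanged when a M\"obius map is applied to a variable or to the value of $R$. A nonempty intersection of modules is a module.

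\begin{lemma}\label{lem:module}
The following hold.
\begin{enumerate}
\item If $X$ is a module, then $R$ is a rational function of $\rho_X$ and the variables outside $X$. The modules of $\rho_X$ are the modules of $R$ contained in $X$.
\item Let $\cP$ be a partition of $E$ into modules, and let $T$ contain one element of each part. Then $R=R_\cP\big((\rho_Z)_{Z\in\cP}\big)$, where $R_\cP$ is $\rho_T$ after a M\"obius change of each variable.
\item Every cut of $M$ that avoids $r$ is a module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a module and $j\in X$. Substituting $a$ outside $X$ shows that $\partial_i\rho_X/\partial_j\rho_X=\partial_iR/\partial_jR$ for $i\in X$. This proves the claim about modules in (1). Since $\rho_X$ has degree one in $x_j$, we may use $\rho_X$ as a coordinate in place of $x_j$. In the new coordinates, the derivative of $R$ in $x_i$ vanishes for every other $i\in X$. The characteristic is zero, so $R$ does not involve these variables.

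For (2), make this change of coordinates in every part. Now substitute $a$ outside $T$. Each $\rho_Z$ becomes a M\"obius function of the representative of $Z$, and $R$ becomes $\rho_T$.

For (3), write $M[X,\comp X]=uv^T$ and $M[\comp X,X]=u'v'^T$. Taking a Schur complement gives
\[
\det(I+YM)=\det\big(I+Y[X]M[X]\big)\cdot\det\Big(I+Y[\comp X]\big(M[\comp X]-\psi\,u'v^T\big)\Big),
\]
where $\psi=v'^T(I+Y[X]M[X])^{-1}Y[X]u$. The first factor does not involve $y_r$. Hence $R$ depends on the variables of $X$ only through $\psi$, and $X$ is a module by the chain rule.
\end{proof}

Call $i$ and $j$ \emph{twins} if $\{i,j\}$ is a module. Call a module \emph{minimal} if it is inclusion-wise minimal among the modules of size at least two.

\begin{lemma}\label{lem:atoms}
Being twins is an equivalence relation, and each class is a module. A minimal module of size at least three is disjoint from every other minimal module.
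\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct, with $\{i,j\}$ and $\{k,j\}$ modules. Put $u=\partial_iR/\partial_jR$ and $v=\partial_kR/\partial_jR$. The derivations $\partial_i-u\partial_j$ and $\partial_k-v\partial_j$ annihilate $R$. So does their commutator $(u\,\partial_jv-v\,\partial_ju)\,\partial_j$. As $\partial_jR\neq0$, the ratio $u/v=\partial_iR/\partial_kR$ does not involve $x_j$. It therefore involves only $x_i$ and $x_k$. This proves transitivity, and the classes are modules by definition.

Suppose that distinct minimal modules $X$ and $X'$ meet, and $|X|\ge3$. By minimality $|X\cap X'|=1$, and there is some $d\in X'\setminus X$. Let $i,j\in X\setminus X'$. By Lemma~\ref{lem:module}, $\partial_iR/\partial_jR$ is a function of $\rho_{X'}$ and the variables outside $X'$. It does not involve $x_d$, so it does not involve $\rho_{X'}$. Thus $X\setminus X'$ is a module of size at least two, contradicting the minimality of $X$.
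\end{proof}

\subsection{The tree of a determinant}

An \emph{atom} is a twin class of size at least two, or a minimal module of size at least three. By Lemma~\ref{lem:atoms}, the atoms are pairwise disjoint. There is at least one whenever there are at least two variables.

Let $\cP_0$ be the partition of $E$ into singletons. Obtain $\cP_{i+1}$ from $\cP_i$ by merging the parts in each atom of $R_{\cP_i}$. By Lemma~\ref{lem:module} and the chain rule, each new part is a module of $R$. The process ends with $\{E\}$. The parts that occur are the nodes of a rooted tree, the \emph{tree of $R$}.

The subtree below a node $Z$ is the tree of $\rho_Z$. Indeed, until $Z$ is formed, every atom that meets $Z$ lies inside $Z$, and the modules inside $Z$ are those of $\rho_Z$.

If $Z$ has children $e_1,\dots,e_k$, then Lemma~\ref{lem:module} gives
\[
\rho_Z=\tau_Z(\rho_{e_1},\dots,\rho_{e_k}).
\]
Here $\tau_Z$ is $\rho_T$ after a M\"obius change of each variable, for a set $T$ of representatives of the children. Call $Z$ a \emph{product node} if $k\ge3$ and all variables of $\tau_Z$ are twins. Otherwise call it a \emph{prime node}. For a prime node, $\tau_Z$ has no module of size between $2$ and $k-1$.

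\paragraph{Product nodes.}
The name is explained by the next lemma.

\begin{lemma}\label{lem:algebra}
For a product node $Z$, there is a commutative, associative, unital algebra $\cA_Z$ on $\Q^2$ such that $\tau_Z(v_1,\dots,v_k)=v_1v_2\cdots v_k$ in homogeneous coordinates. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $z_*=R(a)$. This is a well-defined point of the projective line, because $F(a)\ne0$. Setting the variables of a child to $a$ amounts to setting the corresponding argument of $\tau=\tau_Z$ to $z_*$. In particular $\tau(z_*,\dots,z,\dots,z_*)=z$.

Let $\tau_{ef}$ be $\tau$ with all arguments except $z_e$ and $z_f$ set to $z_*$. Since $\{e,f\}$ is a module, $\tau$ depends on $(z_e,z_f)$ only through $\tau_{ef}$. So $\tau$ is unchanged if we replace $(z_e,z_f)$ by $(\tau_{ef},z_*)$ or by $(z_*,\tau_{ef})$. In particular, an argument can be moved to any position that holds $z_*$. As $k\ge3$, all the $\tau_{ef}$ are the same binary operation, and $\tau$ is obtained by iterating it.

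In homogeneous coordinates this operation is a bilinear map $\Q^2\times\Q^2\to\Q^2$. Left and right multiplication by a vector representing $z_*$ are nonzero scalar maps. The two scalars agree, as one sees by squaring that vector. After rescaling, the vector is a unit element. A two-dimensional unital algebra is commutative and associative.
\end{proof}

\paragraph{Prime nodes.}
Let $Z$ be prime. Number its children $1,\dots,k$, give the root the number $0$, and put $N=M[T+r]$. By Lemma~\ref{lem:module}(3), $N$ has no cut. The equation $z_0=\tau_Z(z_1,\dots,z_k)$ is the equation $\det(I+YN)=0$ after a M\"obius change of each variable. Its homogeneous form is therefore
\[
t_Z(v_0,\dots,v_k)=\det(\varphi_0v_0,\dots,\varphi_kv_k),\qquad \varphi_e:\Q^2\to\Q^{k+1}\text{ linear}.
\]
In the coordinates $v_e=(1,y_e)$, the vector $\varphi_e(1,0)$ is the $e$-th unit vector and $\varphi_e(0,1)$ is the $e$-th row of $N$. Let $\varphi^*$ be the tuple of maps obtained in the same way from $N^T$. It represents the same form $t_Z$.

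\subsection{Isomorphisms between nodes}

From now on the variables carry colors, which all bijections of variables must preserve. Let $Z$ and $Z'$ be nodes of one tree or of two different trees. Define
\[
\Iso(Z,Z')=\{\mu\in\PGL_2(\Q):\ \rho_{Z'}=\mu\circ\rho_Z^{\pi}\text{ for some bijection }\pi:Z\to Z'\}.
\]
These sets are compatible with composition and inversion. The group $\Iso(Z,Z)$ is finite, so $|\Iso(Z,Z')|\le12$. Each element has bit length polynomial in the input size, at every depth of the tree. Indeed, it carries the numerator and denominator of $\rho_Z^\pi$ to those of $\rho_{Z'}$, so it can be read off from the coefficients of two monomials.

\begin{theorem}\label{thm:char}
Let $Z$ and $Z'$ be internal nodes. Then $\mu\in\Iso(Z,Z')$ if and only if there are a bijection $e\mapsto e'$ between their children and maps $\mu_e\in\Iso(e,e')$ such that one of the following holds.
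\begin{enumerate}
\item Both are product nodes, and there are an algebra isomorphism $\sigma:\cA_Z\to\cA_{Z'}$ and units $u_e\in\cA_{Z'}$ with $\mu_e=u_e\sigma$ and $\mu=(\prod_eu_e)\,\sigma$.
\item Both are prime nodes, with tuples $\varphi$ and $\varphi'$. For some $\psi\in\{\varphi,\varphi^*\}$, an invertible matrix $L$ and nonzero scalars $s_e$, we have $\varphi'_{e'}\mu_e=s_eL\psi_e$ for $0\le e\le k$. Here $0'=0$ and $\mu_0=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
A bijection $\pi$ that witnesses $\mu\in\Iso(Z,Z')$ carries the tree of $\rho_Z$ to the tree of $\rho_{Z'}$. So it maps each child $e$ to a child $e'$. By Lemma~\ref{lem:module}(1), $\rho_{Z'}$ has degree one in each of $\rho_e^\pi$ and $\rho_{e'}$ over the field of the remaining variables. Specializing those variables generically shows that $\rho_{e'}=\mu_e\circ\rho_e^\pi$ for a M\"obius map $\mu_e$. The functions $\rho_e$ are algebraically independent, so
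\begin{equation}\label{eq:local}
\tau_{Z'}\big((\mu_ez_e)_e\big)=\mu\big(\tau_Z(z)\big),
\end{equation}
where $\mu_ez_e$ is placed in position $e'$. Conversely, if~\eqref{eq:local} holds, then the bijections that witness the $\mu_e$ combine into a witness for $\mu$.

Each of (1) and (2) clearly implies~\eqref{eq:local}. Now assume~\eqref{eq:local}. The two nodes then have the same type.

\emph{Product nodes.} In homogeneous coordinates, both sides of~\eqref{eq:local} are pairs of coprime multilinear forms. So we may choose matrices for our maps such that $\mu(\prod_ev_e)=\prod_e\mu_e(v_e)$. Put $u_e=\mu_e(1)$. Then $\mu(v)=\mu_e(v)\prod_{f\ne e}u_f$ for every $e$. As $\mu$ is invertible, every $u_f$ is a unit. Hence $\sigma=u_e^{-1}\mu_e$ does not depend on $e$, and $\mu=(\prod_eu_e)\sigma$. Substituting this back shows that $\sigma$ is an algebra isomorphism.

\emph{Prime nodes.} The tuple $\chi_e=\varphi'_{e'}\mu_e$ represents a nonzero multiple of $t_Z$. Use the coordinates $y_e$ of $Z$. The vectors $\chi_e(1,0)$ form a basis, since $\det(I+YN)$ has constant term one. In this basis, the vectors $\chi_e(0,1)$ are the rows of a matrix $N'$ with $\det(I+YN')=\det(I+YN)$. By Lemma~\ref{lem:loewy}, $N'$ is $DND^{-1}$ or $DN^TD^{-1}$. In the same basis this reads $\chi_e=D[e,e]\cdot D^{-1}\psi_e$, with $\psi=\varphi$ or $\psi=\varphi^*$.
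\end{proof}

\section{Algorithm for Isomorphism Testing}

We first build the trees. We then compute $\Iso(Z,Z')$ for all pairs of nodes, in increasing order of $|Z|=|Z'|$. For leaves $\{i\}$ and $\{i'\}$, this set is $\{\rho_{\{i'\}}\circ\rho_{\{i\}}^{-1}\}$ if the colors agree, and is empty otherwise.

\subsection{Computing the tree}

\begin{lemma}\label{lem:tree}
The tree of $R$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:module}(2), every $R_{\cP_i}$ comes from a principal submatrix of $M$. So it suffices to find the atoms of $R$. Write $F=\det A(x)$ with coefficient matrices $u_iv_i^T$. Differentiating $\log F$ twice gives
\[
-q^2\,\partial_iR=\partial_iF\,\partial_rF-F\,\partial_i\partial_rF
=\big(v_i^T\adj(A(x))\,u_r\big)\big(v_r^T\adj(A(x))\,u_i\big).
\]
Both factors on the right are bordered determinants. Hence $\partial_iR/\partial_jR$ is a ratio of two products of rank-one determinants. Factor them by Lemma~\ref{lem:normal}, and cancel proportional factors by Lemma~\ref{lem:pit}. This gives the set of variables that the ratio involves.

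The smallest module containing a given pair is now found by adding such variables until none is missing. This yields all minimal modules, and hence all atoms.
\end{proof}

\subsection{Product nodes}

\begin{lemma}\label{lem:product}
Let $Z,Z'$ be product nodes. Given the sets $\Iso$ for all pairs of their children, $\Iso(Z,Z')$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:char}(1), the map $\sigma=\mu_e(1)^{-1}\mu_e$ is determined by any single $\mu_e$. So there are at most $12k$ candidates for $\sigma$. Fix one that is an algebra isomorphism. Join a child $e$ of $Z$ to a child $f$ of $Z'$ if $\Iso(e,f)$ contains $u\sigma$ for some unit $u$. This $\sigma$ occurs if and only if the resulting bipartite graph has a perfect matching. A perfect matching gives one map $\mu$.

It remains to find all $\mu$ with this $\sigma$. For a child $f$ of $Z'$, let $G_f$ be the group of multiplications by units that lie in $\Iso(f,f)$. Let $G$ be generated by all the $G_f$. By Theorem~\ref{thm:char}, $G\subseteq\Iso(Z',Z')$, so $G$ has at most $12$ elements, and every element of $G\mu$ occurs. Conversely, two solutions with the same $\sigma$ differ by a permutation of the children of $Z'$ together with one multiplication for each child. The product of these multiplications along a cycle of the permutation lies in some $G_f$. So the two values of $\mu$ differ by an element of $G$.
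\end{proof}

\subsection{Prime nodes}

We begin with the arithmetic tool. Its proof uses the standard device of treating a composite number as a prime until a divisor turns up.

\begin{lemma}\label{lem:gcd}
Let $W_1,\dots,W_d$ be lists of vectors in $\Z^d$, and let each vector $w$ have a positive integer weight $\omega(w)$. The greatest common divisor of the numbers
\[
\det(w_1,\dots,w_d)^2\prod_i\omega(w_i),\qquad w_i\in W_i,
\]
can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
The nonzero numbers correspond to the common bases of a linear matroid and a partition matroid. Find one such number $g$ by matroid intersection. If there is none, return $0$, and if $g=1$, return $1$. Otherwise maintain a list of integers greater than one whose product is $g$, starting with the list $(g)$.

For an entry $b$ of the list, let $\nu_b(n)$ be the largest $\nu$ with $b^\nu\mid n$. Run the algorithm of Lemma~\ref{lem:murota} to minimize $2\nu_b(\det(w_1,\dots,w_d))+\sum_i\nu_b(\omega(w_i))$. Whenever it asks for $\nu_b(n)$ with $n\ne0$, compute $h=\gcd(b,\,n/b^{\nu_b(n)})$. If $h>1$, then $h$ is a proper divisor of $b$. In that case replace $b$ by $h$ and $b/h$, and start again. This happens at most $\log_2g$ times.

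Until a restart occurs, every answer equals $\nu_p(n)/\nu_p(b)$, for each prime $p$ dividing $b$. The run is therefore a valid run on two valuated matroids and has polynomial length. If it finishes, its output minimizes the $p$-adic valuation for all these primes at once.

Return the greatest common divisor of $g$ and the numbers found for the entries of the final list. Its valuation is correct at every prime dividing $g$. At every other prime the correct valuation is zero.
\end{proof}

The greatest common divisor of finitely many rationals, not all zero, is the positive generator of the additive group that they generate. After clearing denominators, Lemma~\ref{lem:gcd} also applies to rational vectors and weights.

\begin{lemma}\label{lem:prime}
Let $Z,Z'$ be prime nodes. Given the sets $\Iso$ for all pairs of their children, $\Iso(Z,Z')$ can be computed in polynomial time with a graph isomorphism oracle.
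\end{lemma}

\begin{proof}
We find all $\mu$ that satisfy Theorem~\ref{thm:char}(2) with $\psi=\varphi$. The case $\psi=\varphi^*$ is identical.

\paragraph{Frames.}
Group the children of $Z$ and $Z'$ into classes, two being equivalent when their set $\Iso$ is nonempty. Fix a representative in each class, and let $\hat e$ be the representative for $e$. Let $\cF_e$ be the set of real $2\times2$ matrices of determinant $\pm1$ that represent elements of $\Iso(\hat e,e)$. Each is a rational matrix divided by the square root of a positive rational. The set $\cF_e$ is closed under negation and has at most $24$ elements. If $\mu_e\in\Iso(e,e')$ is scaled to determinant $\pm1$, then $\mu_e\cF_e=\cF_{e'}$.

\paragraph{Fixing the scalars.}
Let $b_0,b_1$ be the standard basis of $\Q^2$. For a child $j$, let $c_j$ be the greatest common divisor of the rational numbers
\[
\det\Big(\varphi_0b_0,\ \varphi_0b_1,\ \big(\varphi_e\alpha_eb_{i_e}\big)_{e\ne 0,j}\Big)^2,
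\qquad \alpha_e\in\cF_e,\quad i_e\in\{0,1\}.
\]
These numbers are not all zero. Indeed, the determinant is multilinear in the vectors $\alpha_eb_{i_e}$. When all of them are replaced by the points $y_e=0$, it becomes a nonzero multiple of $N[0,j]$. Lemma~\ref{lem:gcd} computes $c_j$.

\paragraph{The graph.}
For a child $e$ and $\alpha\in\cF_e$, define
\[
\Psi_{e,\alpha}=\sqrt{c_e}\,\varphi_e\alpha,\qquad S=\sum_{e,\alpha}\Psi_{e,\alpha}\Psi_{e,\alpha}^T .
\]
The images of $\varphi_1,\dots,\varphi_k$ span $\R^{k+1}$, because they contain the unit vectors $1,\dots,k$ and $N[1,0]\ne0$. So $S$ is a rational positive definite matrix. Equip $\R^{k+1}$ with the inner product $u^TS^{-1}v$, and let $\Pi$ be the orthogonal projection onto the image of $\varphi_0$.

The colored graph $H$ has the pairs $(e,\alpha)$ as its vertices. The vertex $(e,\alpha)$ has color $\hat e$. The ordered pair $((e,\alpha),(f,\beta))$ is colored by the truth value of $e=f$ and by the two matrices
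\[
\Psi_{e,\alpha}^TS^{-1}\Psi_{f,\beta}\qquad\text{and}\qquad\Psi_{e,\alpha}^TS^{-1}\Pi\,\Psi_{f,\beta}.
\]
Each entry is stored exactly, as its sign and its rational square. Define $H'$ from $\varphi'$ in the same way.

\paragraph{From a solution to a graph isomorphism.}
Suppose that $\varphi'_{e'}\mu_e=s_eL\varphi_e$ for $0\le e\le k$. Scale every $\mu_e$ to determinant $\pm1$ and adjust $s_e$, so that $s_e^2$ remains rational. The numbers that define $c'_{j'}$ are then those that define $c_j$, multiplied by $\kappa/s_j^2$, where
\[
\kappa=(\det L)^2\,s_0^4\prod_{e=1}^ks_e^2 .
\]
Hence $c'_{j'}=\kappa c_j/s_j^2$. With $O=\sqrt\kappa\,L$ we get
\[
O\,\Psi_{j,\alpha}=\Psi'_{j',\,\operatorname{sign}(s_j)\mu_j\alpha}.
\]
It follows that $S'=OSO^T$, so $O$ is an isometry between the two inner product spaces. It maps the image of $\varphi_0$ onto that of $\varphi'_0$. Therefore $(j,\alpha)\mapsto(j',\operatorname{sign}(s_j)\mu_j\alpha)$ is an isomorphism from $H$ to $H'$.

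\paragraph{From a graph isomorphism to a solution.}
Let $h:H\to H'$ be an isomorphism. It induces a bijection $e\mapsto e'$ of children that preserves classes. The columns of the matrices $\Psi_{e,\alpha}$ span the space, and $h$ preserves their Gram matrix. So there is a unique isometry $O_h$ with $O_h\Psi_{e,\alpha}=\Psi'_{h(e,\alpha)}$. The second matrix in the colors gives $O_h\Pi=\Pi'O_h$. Hence $O_h\varphi_0=\varphi'_0\mu_h$ for an invertible real matrix $\mu_h$.

For each child $e$, pick any $\alpha\in\cF_e$ and write $h(e,\alpha)=(e',\alpha')$. Then $\mu_e=\alpha'\alpha^{-1}$ lies in $\Iso(e,e')$, and $\varphi'_{e'}\mu_e$ is a nonzero multiple of $O_h\varphi_e$. Taking determinants gives~\eqref{eq:local} with $\mu=\mu_h$. Setting all arguments but one to $z_*=R(a)$ in~\eqref{eq:local} expresses $\mu_h$ through rational data. So $\mu_h$ is a rational M\"obius map, it lies in $\Iso(Z,Z')$, and it can be computed from $h$.

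\medskip
The required maps $\mu$ are therefore all among the $\mu_h$, and every $\mu_h$ lies in $\Iso(Z,Z')$. The assignment $h\mapsto\mu_h$ respects composition. We obtain all the $\mu_h$ from one isomorphism $H\to H'$ and generators of the automorphism group of $H$. The images of these generators generate a group of order at most $12$.
\end{proof}

\subsection{Completing the reduction}

We first decide whether $Q$ is a nonzero scalar multiple of $P^\pi$ for some color-preserving $\pi$. The zero polynomial is handled by Lemma~\ref{lem:pit}. Otherwise, factor $P$ and $Q$ by Lemma~\ref{lem:normal}. Distinct factors use disjoint variables. By unique factorization, it suffices to compare all pairs of factors and look for a perfect matching between them. Unused variables and factors in one variable are compared directly.

Let $F$ and $F'$ be factors with at least two variables. Fix a root $r$ of $F$, and try every root $r'$ of $F'$ of the same color. There is a suitable $\pi$ with $\pi(r)=r'$ if and only if $R'=R^\pi$ for some $\pi$. This holds if and only if the identity lies in $\Iso(E,E')$. Lemmas~\ref{lem:tree}, \ref{lem:product} and~\ref{lem:prime} compute this set. There are polynomially many pairs of nodes. The input for each pair consists of principal submatrices of the two original dense matrices and of M\"obius maps whose length was bounded in Section~\ref{sec:char}. So the total time is polynomial.

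Giving variables unique colors one at a time now yields a permutation $\pi$ with $Q=cP^\pi$, if one exists. The same procedure, run along the chain of point stabilizers, yields generators of the group of permutations that preserve $P$ up to a scalar. This group is finite, so its scalars are $\pm1$. All the scalars can be found by evaluation at a nonroot. Then $P$ and $Q$ are isomorphic if and only if either $c=1$, or $c=-1$ and some generator has scalar $-1$. In each case we have an isomorphism in hand.

\section{Hardness}

Let $A$ and $B$ be the adjacency matrices of two simple graphs. The principal minor of $A$ on $\{i,j\}$ is $-1$ if $ij$ is an edge and $0$ otherwise. So a permutation makes $A$ and $B$ PME if and only if it is a graph isomorphism. Principal minor equivalence up to a permutation is, in turn, isomorphism of the rank-one determinants $\det(A+\diag(x))$ and $\det(B+\diag(x))$. Together with the reduction of the previous section, this proves Theorem~\ref{thm:main}. \qed

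\medskip
For graphs on $n$ vertices, the matrices $\frac12I+\frac1{2n}A$ and $\frac12I+\frac1{2n}B$ have their eigenvalues in $(0,1)$. So hardness already holds for determinantal point processes with symmetric kernels.

\begin{remark}\label{rem:binary}
Let $U$ be a full-rank generator matrix of a binary linear code. Over $\mathbb F_2$, the Cauchy--Binet formula shows that $\det(U\diag(x)U^T)$ is the sum of $\prod_{i\in B}x_i$ over the column bases $B$ of $U$. A binary code is determined by its matroid. Hence isomorphism of rank-one determinants over $\mathbb F_2$ is at least as hard as binary code equivalence, for which no quasi-polynomial algorithm is known (see~\cite{HMSW}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGGRS} A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and C.~Saha. Learning read-once determinants and the principal minor assignment problem. arXiv:2603.04255, 2026.

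\bibitem{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC}, 2016.

\bibitem{BOS19} M.~Bardet, A.~Otmani and M.~Saeed-Taha. Permutation code equivalence is not harder than graph isomorphism when hulls are trivial. arXiv:1905.00073, 2019.

\bibitem{Bea10} A.~Beauville. Finite subgroups of $\mathrm{PGL}_2(K)$. \emph{Contemporary Mathematics} 522, 2010.

\bibitem{CGGR} A.~Chatterjee, S.~Ghosh, R.~Gurjar and R.~Raj. Characterizing and testing principal minor equivalence of matrices. arXiv:2410.01961, 2024.

\bibitem{DW92} A.~Dress and W.~Wenzel. Valuated matroids. \emph{Advances in Mathematics} 93, 1992.

\bibitem{Gor68} W.~M. Gorman. The structure of utility functions. \emph{Review of Economic Studies} 35, 1968.

\bibitem{HL84} D.~J. Hartfiel and R.~Loewy. On matrices having equal corresponding principal minors. \emph{Linear Algebra and its Applications} 58, 1984.

\bibitem{HMSW} A.-L. Horlemann, A.~Mazumder, M.~Schaller and V.~Weger. A survey on code equivalence: the state-of-the-art and open questions. arXiv:2607.12870, 2026.

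\bibitem{IKS10} G.~Ivanyos, M.~Karpinski and N.~Saxena. Deterministic polynomial time algorithms for matrix completion problems. \emph{SIAM Journal on Computing} 39, 2010.

\bibitem{KST93} J.~K\"obler, U.~Sch\"oning and J.~Tor\'an. \emph{The Graph Isomorphism Problem: Its Structural Complexity}. Birkh\"auser, 1993.

\bibitem{Leo47} W.~Leontief. Introduction to a theory of the internal structure of functional relationships. \emph{Econometrica} 15, 1947.

\bibitem{Loe86} R.~Loewy. Principal minors and diagonal similarity of matrices. \emph{Linear Algebra and its Applications} 78, 1986.

\bibitem{Lov89} L.~Lov\'asz. Singular spaces of matrices and their application in combinatorics. \emph{Boletim da Sociedade Brasileira de Matem\'atica} 20, 1989.

\bibitem{Mat79} R.~Mathon. A note on the graph isomorphism counting problem. \emph{Information Processing Letters} 8, 1979.

\bibitem{Mur96} K.~Murota. Valuated matroid intersection II: algorithms. \emph{SIAM Journal on Discrete Mathematics} 9, 1996.

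\bibitem{RS11} B.~V. Raghavendra Rao and J.~Sarma. On the complexity of matroid isomorphism problem. \emph{Theory of Computing Systems} 49, 2011.

\end{thebibliography}

\end{document}
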